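\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{svwtheorem}{SVW theorem}
\newtheorem*{wwtheorem}{Wang--Wang theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\dist{\operatorname{dist}}
\def\norm#1{\lVert #1\rVert}

\title[The critical density for Wolff thin sets]{The Critical Density in the\\ Shubin--Vakilian--Wolff Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
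\subjclass[2020]{42A38, 42B10, 47A30}
\keywords{Fourier uncertainty principle, Wolff thin sets, critical density, wave packets, large sieve}

\begin{document}
\begin{abstract}
M.~Wang and Y.~Wang showed that the uncertainty principle of Shubin, Vakilian, and Wolff fails at density $1/2$, and left open whether $1/2$ is the critical density. We prove that it is not, in any dimension $d$ and for any testing radius $\min\{1,\kappa/|x|\}$. We also find the order of the critical density $\eps_c$ over the whole range of scales:
$$
\tfrac12-\eps_c\asymp_d\kappa^6\quad(0<\kappa\le1),\qquad
\eps_c\asymp_d\kappa^{-d}\quad(\kappa\ge1).
$$
For $d=\kappa=1$ we obtain $1/10\le\eps_c<3/7$. The counterexamples are exact: each is a nonzero function which, together with its Fourier transform, vanishes outside a thin set. They are built by iterating patterns of wave packets. The positive estimates combine a third-order concentration inequality with a weighted phase-space argument.
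\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{The Shubin--Vakilian--Wolff uncertainty principle}

A nonzero function and its Fourier transform cannot both vanish outside sets of finite measure \cite{AB,Ben}; see \cite{HJ} for the surrounding theory. Shubin, Vakilian, and Wolff (SVW) replaced finite measure by a local density condition whose scale shrinks at infinity.

Write $\widehat f(\xi)=\mathcal Ff(\xi)=\int_{\R^d}\e^{-2\pi ix\cdot\xi}f(x)\d x$. For $\kappa>0$ put $\rho_\kappa(x)=\min\{1,\kappa/|x|\}$. Following \cite{WW}, call $E\subset\R^d$ \emph{$(\eps,\kappa)$-Wolff thin} if
\begin{equation}\label{wolff}
|E\cap B(x,\rho_\kappa(x))|\le\eps|B(x,\rho_\kappa(x))|,\qquad x\in\R^d.
\end{equation}

\begin{svwtheorem}[\cite{SVW}]
For each $d$ there are $\eps>0$ and $C$ such that all $(\eps,1)$-Wolff thin sets $E,F\subset\R^d$ and all $f\in L^2(\R^d)$ satisfy
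\begin{equation}\label{UP}
\norm f_2\le C\bigl(\norm{\one_{E^c}f}_2+\norm{\one_{F^c}\widehat f}_2\bigr).
\end{equation}
\end{svwtheorem}

Let $P_E=\one_E$ and $Q_F=\mathcal F^{-1}\one_F\mathcal F$. Denote by $\Theta_{d,\kappa}(\eps_1,\eps_2)$ the supremum of $\norm{P_EQ_F}$ over $(\eps_1,\kappa)$-Wolff thin $E$ and $(\eps_2,\kappa)$-Wolff thin $F$. Estimate \eqref{UP} holds uniformly for these sets exactly when $\Theta_{d,\kappa}(\eps_1,\eps_2)<1$. The \emph{critical density} is
$$
\eps_c(d,\kappa)=\sup\{\eps\in(0,1):\Theta_{d,\kappa}(\eps,\eps)<1\}.
$$
SVW asked whether every density below one is allowed. M.~Wang and Y.~Wang recently showed that it is not.

\begin{wwtheorem}[\cite{WW}]
For every $\kappa>0$ one has $\Theta_{1,\kappa}(\eps_1,\eps_2)=1$ when $\eps_1+\eps_2\ge1$. For $0<\kappa\le1$,
$$
\frac1{2(1+32\kappa)}\le\eps_c(1,\kappa)\le\frac12.
$$
\end{wwtheorem}

They also give a lower bound for $\Theta_{1,\kappa}$ when $\eps_1+\eps_2<1$; it is smaller than one there. For general $d$ they report formally verified proofs of $\eps_c(d,\kappa)\le1/2$ and, for $\kappa\le1/8$, of $\eps_c(d,\kappa)\ge1/2-C_d\kappa^{1/3}$. They leave open whether $\eps_c(1,1)=1/2$.

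Earlier, Kovrizhkin \cite{Kov} extended the SVW theorem to pairs of testing radii. The constants in his proof correspond to a lower bound of order $\kappa^{-d}$ for large $\kappa$, and he used Dirac-comb examples to show that his condition on the radii is necessary. Ghobber and Jaming \cite{GJ} allowed bounded cores, at the cost of a density depending on the cores. For compactness questions and applications to observability, see \cite{Sam,LY}. Nazarov and Olevskii \cite{NO} constructed a function with support of finite measure and very sparse spectrum, and Amit and Olevskii \cite{AO} noted that the spectrum in an example of this kind can be made Wolff thin. In those examples only one of the two sets is required to be thin.

\subsection{Main results}

We say that $(\eps_1,\eps_2)$ is \emph{attained at scale $\kappa$} if there is a nonzero $f\in L^2(\R^d)$ such that $\{f\ne0\}$ is $(\eps_1,\kappa)$-Wolff thin and $\{\widehat f\ne0\}$ is $(\eps_2,\kappa)$-Wolff thin. This implies $\Theta_{d,\kappa}(\eps_1,\eps_2)=1$.

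The first theorem shows that the transition lies strictly below the line $\eps_1+\eps_2=1$, and gives the order of its distance from that line.

\begin{theorem}\label{thm-line}
Let $d\ge1$, $0<\alpha<1/2$ and $\kappa_0>0$. There are $c,C>0$, depending only on these parameters, such that the following hold for $0<\kappa\le\kappa_0$ and $\eps_1,\eps_2\in[\alpha,1-\alpha]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\eps_1+\eps_2\ge1-c\kappa^6$, then $(\eps_1,\eps_2)$ is attained at scale $\kappa$.
\item If $\eps_1+\eps_2\le1-C\kappa^6$, then $\Theta_{d,\kappa}(\eps_1,\eps_2)<1$.
\end{enumerate}
\end{theorem}

For equal densities we cover all scales.

\begin{theorem}[Order of the critical density]\label{thm-order}
Let $d\ge1$. Put $m(\kappa)=\kappa^6$ for $\kappa\le1$ and $m(\kappa)=\kappa^d$ for $\kappa\ge1$. There are $c_d,C_d>0$ such that, for every $\kappa>0$,
\begin{equation}\label{order}
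\frac1{2(1+C_d\,m(\kappa))}\le\eps_c(d,\kappa)\le\frac1{2(1+c_d\,m(\kappa))}.
\end{equation}
If $\eps$ is the right-hand side, then $(\eps,\eps)$ is attained at scale $\kappa$.
\end{theorem}

In particular, $\eps_c(d,\kappa)<1/2$ for all $d$ and $\kappa$. On the line we have explicit bounds, which replace the range $[1/66,1/2]$ of \cite{WW}.

\begin{theorem}\label{thm-explicit}
For every $\kappa>0$ one has $\eps_c(1,\kappa)\ge\frac1{2(1+4\kappa)}$. For $d=\kappa=1$ the pair $(3/7,3/7)$ is attained, and
$$
\frac1{10}\le\eps_c(1,1)<\frac37.
$$
\end{theorem}

All the positive statements remain true if \eqref{wolff} is assumed only for $|x|\ge R$. The constant in \eqref{UP} then depends on $R$, but the allowed densities do not. Our proof of \eqref{UP} uses compactness and, unlike that of \cite{WW}, gives no explicit constant. We do not determine the exact value of $\eps_c(d,\kappa)$ for any $d$ and $\kappa$.

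\subsection{Ideas of the proof}

Near a distant point $x$, condition \eqref{wolff} is thinness at the fixed radius $\kappa/|x|$. Both halves of the argument reduce to this translation-invariant problem.

\medskip\noindent
\textit{The obstructions.}
\begin{enumerate}
\item[(1)] \textit{Patterns.} We place copies of a function at widely spaced points $(Nx,N\xi)$ of phase space, with coefficients $c(x,\xi)$. Thin position support becomes a condition on the rows of $c$, and thin Fourier support a condition on its columns. If a pattern leaves less energy to be corrected than it starts with, iteration gives an exact counterexample. Correction at ever higher frequencies is a classical device; compare \cite{NO}.
\item[(2)] \textit{Phase slips.} Correcting a line with a periodic set of density $\eps$ multiplies its energy by $(1-\eps)/\eps$. This recovers the threshold $1/2$ of the free-group model in \cite{WW}. However, a thin set may slip its phase at each zero of a cosine of frequency $\delta$, measured in units of the testing radius, and gain an amount of order $\delta^3$. Passing from one side of the Fourier transform to the other produces cosines with $\delta\asymp\kappa^2$.
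\item[(3)] \textit{Large scales.} For large $\kappa$ we decompose the part to be corrected into atoms and send different atoms to different lines. The separation uses the fact that a quadratic polynomial over a finite field has at most two roots.
\end{enumerate}

\noindent
\textit{The positive bounds.}
\begin{enumerate}
\item[(1)] \textit{A third-order concentration estimate.} We show that the gain $\delta^3$ cannot be improved in order. For large $\kappa$ the large sieve of Donoho and Logan \cite{DL} is enough.
\item[(2)] \textit{Weighted separation.} As in \cite{SVW,WW}, we separate the two subspaces by comparing $|x|$ with $|\xi|$. The comparison survives multiplication by increasing weights, which gives compactness and then uniqueness. A related bootstrap with weights appears in the work of Kulikov, Nazarov, and Sodin \cite{KNS}.
\end{enumerate}

Throughout, $\beta=\one_{B(0,1)}/|B(0,1)|$. A function or set on $\R$ is regarded as one on $\R^d$ through the first coordinate.

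\section{Patterns and exact counterexamples}\label{sec-patterns}

\subsection{Almost periodic lines}

A set $A\subset\R^d$ is \emph{$\eps$-thin at radius $r$} if $|A\cap B(y,r)|\le\eps|B(y,r)|$ for all $y$. It is $\eps$-thin at radius $\infty$ if this holds for some finite $r$. If $A$ is $\eps$-thin at radius $r\in(0,\infty]$ and $\eps'>\eps$, then $A$ is $\eps'$-thin at all radii near $r$. For finite $r$, compare concentric balls. For $r=\infty$, note that thinness at radius $r_0$ gives $|A\cap B(y,R)|\le\eps|B(y,R+r_0)|$ by averaging.

For bounded measurable $u$ put
$$
\norm u_*^2=\limsup_{R\to\infty}\ \sup_y\frac1{|B(y,R)|}\int_{B(y,R)}|u|^2.
$$
For every $g\in L^2(\R^d)$,
\begin{equation}\label{mean}
\limsup_{N\to\infty}\ \sup_z\norm{u(N\cdot+z)g}_2\le\norm u_*\norm g_2.
\end{equation}
Indeed, averaging $|g|^2$ over balls of radius $R/N$ changes it by $o(1)$ in $L^1$, and the average can be moved onto $|u(N\cdot+z)|^2$.

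We call a bounded $u$ \emph{almost periodic} if it is a $\norm\cdot_*$-limit of trigonometric polynomials $\sum a(\xi)\e^{2\pi i\xi\cdot s}$. It then has a coefficient sequence in $\ell^2(\R^d)$, taken with counting measure, of norm $\norm u_*$. The product of a trigonometric polynomial and a bounded periodic function is almost periodic.

A \emph{pattern} is an element $c\in\ell^2(\R^d\times\R^d)$. Its \emph{lines} are the \emph{rows} $c(x,\cdot)$ and the \emph{columns} $c(\cdot,\xi)$. Fix $\kappa$. The row or column with index $x$ is \emph{$\eps$-thin} if it is the coefficient sequence of an almost periodic function vanishing outside a set that is $\eps$-thin at radius $\kappa/|x|$. We identify such a line with that function. Let $\delta_0$ be the pattern equal to $1$ at $(0,0)$ and $0$ elsewhere.

\begin{definition}\label{def-abs}
The pair $(\eps_1,\eps_2)$ is \emph{absorbing with weight $w>0$} if there are $q<1$ and $C$ such that, for every $\tau>0$, there are patterns $p,p',b,b'$ of norm at most $C$ with the following properties.
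\begin{enumerate}[label=\textup{(\alph*)}]
\item $\norm{\delta_0-p-p'-b-b'}<\tau$ and $\norm{b'}^2+w\norm{p'}^2\le q$.
\item All rows of $p$ are $\eps_1$-thin, and all columns of $b$ are $\eps_2$-thin.
\item The patterns $p$, $p'$, $\delta_0$ occupy disjoint sets of rows, and $b'$ occupies no column occupied by $b$ or $\delta_0$.
\end{enumerate}
\end{definition}

\subsection{Transfer to Wolff thin sets}

\begin{lemma}\label{lem-step}
Let $(\eps_1,\eps_2)$ be absorbing with weight $w$, and let $\eps_i'>\eps_i$. There are $q'<1$ and $C'$ with the following property. If $g\in L^2$, $\widehat g$ vanishes outside a bounded set $K$, and $R,\tau>0$, then $g=u+v+h'+g'+e$, where
$$
\norm e_2\le\tau,\qquad \norm u_2+\norm v_2\le C'\norm g_2,\qquad
\norm{g'}_2^2+w\norm{h'}_2^2\le q'\norm g_2^2.
$$
The functions $u,h',\widehat v,\widehat{g'}$ vanish outside bounded sets $E',H',F',K'$, respectively, and
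\begin{enumerate}[label=\textup{(\roman*)}]
\item $E'$ is $(\eps_1',\kappa)$-Wolff thin and $F'$ is $(\eps_2',\kappa)$-Wolff thin;
\item $E'$, $H'$, $K'$ and $F'\setminus K$ do not meet $B(0,R)$;
\item $\dist(E',H')>2$ and $\dist(F',K')>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finitely supported pattern $c$, let $c_x$ and $c^\xi$ be the trigonometric polynomials given by its rows and columns, and put
$$
T_Nc(y)=\sum_{x,\xi}c(x,\xi)\e^{2\pi iN\xi\cdot y}g(y-Nx).
$$
Distinct packets are asymptotically orthogonal, so $\norm{T_Nc}_2\to\norm c\norm g_2$ as $N\to\infty$. Moreover $T_N\delta_0=g$, and
\begin{equation}\label{two-forms}
T_Nc(y)=\sum_xc_x(Ny)g(y-Nx),\qquad
\widehat{T_Nc}(\eta)=\sum_\xi c^\xi(N^2\xi-N\eta)\widehat g(\eta-N\xi).
\end{equation}

Take $p,p',b,b'$ from Definition~\ref{def-abs} with a very small error. By discarding lines of $p,b$ and entries of $p',b'$, we may assume that $p$ has finitely many rows, $b$ has finitely many columns, and $p',b'$ are finitely supported. Let $g_0=g\one_{B(0,L)}$ with $L$ large, and define
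$$
u(y)=\sum_xp_x(Ny)g_0(y-Nx),\qquad
\widehat v(\eta)=\sum_\xi b^\xi(N^2\xi-N\eta)\widehat g(\eta-N\xi).
$$
Define $h'$ and $\widehat{g'}$ by the same formulas with $p'$ and $b'$.

If we replace $g_0$ by $g$, and the finitely many $p_x,b^\xi$ by approximating trigonometric polynomials, then $u+v+h'+g'$ becomes $T_Nc$ with $c$ close to $\delta_0$. By \eqref{mean} and \eqref{two-forms}, the error $e$ is therefore as small as we wish for large $N$. In each of the four sums the terms have disjoint supports for large $N$, so \eqref{mean} also gives the norm bounds, with any $q'\in(q,1)$. Properties (ii) and (iii) follow from (c).

Let $A_x$ be the thin set outside which $p_x$ vanishes. We take $E'$ to be the union of the pieces $B(Nx,L)\cap N^{-1}A_x$. For large $N$, a ball $B(y,\rho_\kappa(y))$ meets at most one piece. If it meets the piece indexed by $x$, then $y=Nx+O(1)$, so $N\rho_\kappa(y)\to\kappa/|x|$ uniformly. Hence $E'$ is $(\eps_1',\kappa)$-Wolff thin for large $N$. The same argument applies to $F'$, including the piece $\xi=0$, for which $N\rho_\kappa\to\infty$.
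\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop-exact}
Suppose that $(\eps_1,\eps_2)$ is absorbing with weight $w$ and $(\eps_2,\eps_1)$ is absorbing with weight $1/w$. Then every pair $(\eps_1'',\eps_2'')$ with $\eps_i''>\eps_i$ is attained at scale $\kappa$.
\end{proposition}

\begin{proof}
Fix $\eps_i<\eps_i'<\eps_i''$ and $\alpha_n\in(0,1)$ with $2\sum_{n\ge0}\alpha_n<\eps_1''-\eps_1'$. Apply Lemma~\ref{lem-step} to $(\eps_2,\eps_1)$ and conjugate by $\mathcal F$. This gives a dual statement for a function $h$ vanishing outside a bounded set $H$. It has the same form, except that $\norm{g'}_2^2+w\norm{h'}_2^2\le q'w\norm h_2^2$, and the sets in (ii) are $E'\setminus H$, $F'$, $H'$, $K'$.

We construct functions with
$$
u_n-v_n=g_n+h_n+e_n,\qquad \norm{e_n}_2\le2^{-n-4}\sqrt{\alpha_n},
$$
such that $u_n,\widehat{v_n},h_n,\widehat{g_n}$ vanish outside bounded sets $E_n\cup E_n^*$, $F_n$, $H_n$, $K_n$. The sets $E_n,F_n,E_n^*$ increase with $n$ and are Wolff thin with densities $\eps_1'$, $\eps_2'$ and $2\sum_{k<n}\alpha_k$. We also maintain
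\begin{equation}\label{fresh}
\dist(E_n,H_n)>2,\qquad \dist(F_n,K_n)>2.
\end{equation}
To start, let $E_0$ be a very small ball and $u_0\in L^2(E_0)$ a unit vector. Let $g_0$ be a sufficiently accurate frequency truncation of $u_0$, and let $v_0=h_0=0$ and $F_0=H_0=E_0^*=\varnothing$. Each round has two steps.

\smallskip\noindent
\emph{Step 1: Removing the error.} Let $\tilde e$ be an accurate truncation of $e_n$ to a large ball, and let $\Phi=\alpha_n^{-1}\one_{[0,\alpha_n]+\Z}$. Write
$$
\tilde e=\tilde e\,\Phi(N\cdot)+\tilde e\,(1-\Phi(N\cdot)).
$$
For large $N$ both terms have norm at most $2^{-n-3}$, by \eqref{mean}. The first vanishes outside a bounded $(2\alpha_n,\kappa)$-Wolff thin set. Subtract it from $u_n$ and add that set to $E_n^*$.

The second term has fixed bounded support and tends weakly to zero as $N\to\infty$. Its Fourier transform thus tends to zero in $L^2_{\rm loc}$. Up to an arbitrarily small error, it may be replaced by its frequency restriction to a bounded set at distance more than $2$ from $F_n$. Add this restriction to $g_n$ and enlarge $K_n$ accordingly. The remaining error is as small as we wish.

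\smallskip\noindent
\emph{Step 2: Absorption.} Suppose that now $\norm{g_n}_2^2\ge w\norm{h_n}_2^2$. Apply Lemma~\ref{lem-step} to $g_n$, with $\tau$ small and with $B(0,R-3)$ containing all sets constructed so far. Put
$$
u_{n+1}=u_n-u,\quad v_{n+1}=v_n+v,\quad g_{n+1}=g',\quad h_{n+1}=h_n+h',
$$
and take $E_n\cup E'$, $F_n\cup F'$, $H_n\cup H'$, $K'$ as the new sets. By \eqref{fresh} and (ii), $E'$ and $F'$ are at distance more than $2$ from $E_n$ and $F_n$, respectively. Since $\rho_\kappa\le1$, thinness is preserved. So is \eqref{fresh}. If $\norm{g_n}_2^2<w\norm{h_n}_2^2$, apply the dual statement to $h_n$ in the same way.

\smallskip
Let $m_n^2=\norm{g_n}_2^2+w\norm{h_n}_2^2$ at the start of round $n$. The functions added to each other in Step 2, namely $h_n,h'$ or $g_n,g'$, are orthogonal. Hence
$$
m_{n+1}\le\sqrt{(1+q')/2}\,(m_n+2^{-n-3}),\qquad
\norm{u_{n+1}-u_n}_2\le C(m_n+2^{-n}).
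$$
Thus $\sum m_n<\infty$, and $u_n$ and $v_n$ converge to the same $f\in L^2$. The sets $\bigcup_n(E_n\cup E_n^*)$ and $\bigcup_nF_n$ have the required densities. Finally, only Step 1 changes $u_n$ on $E_0$, by a total of at most $1/4$ in norm. Therefore $f\ne0$.
\end{proof}

\section{The obstruction below half density}\label{sec-small}

\subsection{Closing the lines of a pattern}

Start from $c=\delta_0$. Declare the row $x=0$ \emph{closed} and every other line \emph{open}. We keep the rule that $c$ vanishes wherever two open lines cross. An open line is then a trigonometric polynomial $u$.

Suppose that $A$ is a periodic set and $\lambda>0$, and that $\one_Au$ and $\lambda u$ have the same coefficients at all closed lines crossing $u$. To \emph{close $u$ with $A$} is to replace it by $\one_Au/\lambda$ and declare it closed. This leaves the previously closed lines unchanged. Since
$$
\norm{\one_Au}_*^2=\langle\one_Au,u\rangle_*=\lambda\norm u_*^2,
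$$
the new entries have squared norm $(\lambda^{-1}-1)\norm u_*^2$, and they lie on open crossing lines.

Define the \emph{load} by
$$
\Lambda=\norm{c|_{\text{open columns}}}^2+w\norm{c|_{\text{open rows}}}^2.
$$
Initially $\Lambda=1$. Closing $u$ increases the load by
\begin{equation}\label{load}
\bigl(w(\lambda^{-1}-1)-1\bigr)\norm u_*^2\ \text{ for a column},\qquad
\bigl(\lambda^{-1}-1-w\bigr)\norm u_*^2\ \text{ for a row}.
\end{equation}

\begin{lemma}\label{lem-load}
Suppose that after finitely many closings the column $\xi=0$ is closed, all closed columns are $\eps_2$-thin, all closed rows with $x\ne0$ are $\eps_1$-thin, and $\Lambda<1$. Then $(\eps_1,\eps_2)$ is absorbing with weight $w$.
\end{lemma}

\begin{proof}
Let $b$ and $b'$ be the restrictions of $c$ to the closed and the open columns. Let $-p$ and $-p'$ be its restrictions to the closed rows with $x\ne0$ and to the open rows. The row $x=0$ has never changed, so $\delta_0=p+p'+b+b'$.
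\end{proof}

\subsection{The original scale}

\begin{proposition}\label{prop-37}
For $d=\kappa=1$, the pair $(\eps,\eps)$ is attained for some $\eps<3/7$.
\end{proposition}

\begin{proof}
Take $w=1$, $A=[-\eps/2,\eps/2]+\Z$ and $a=\sin(\pi\eps)/(\pi\eps)$. Close the column $0$ with $A$, so that $\lambda=\eps$. The rows $\pm1$ are now equal to the constant $a$. Close them with $A$ as well.

The columns $\pm1$ are now equal to $2a^2\cos2\pi t$. The function $\one_{A/2}(t)\cos2\pi t$ is even and has only odd frequencies. We may therefore close these columns with $A/2$, and $\lambda$ is the mean of $2\one_{A/2}\cos^22\pi t$, which is $\eps(1+a)$.

Both $A$ and $A/2$ are $\eps$-thin at radius $1$, so the lines just closed are $\eps$-thin. By \eqref{load},
$$
\Lambda=1+\Bigl(\frac1\eps-2\Bigr)(1+2a^2)+4a^4\Bigl(\frac1{\eps(1+a)}-2\Bigr).
$$
At $\eps=3/7$ we have $a>0.72$. Hence $z=2a^2>1.036$ and $1/(\eps(1+a))<1.357$, so
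$$
\Lambda-1<\tfrac13(1+z)-0.643z^2<0.
$$
By continuity, $\Lambda<1$ for slightly smaller $\eps$ too. Apply Lemma~\ref{lem-load} and Proposition~\ref{prop-exact}.
\end{proof}

\subsection{Phase slips}

We regard $\widehat\beta$ as a function of $|\xi|$. It is a normalized Bessel function and has infinitely many positive zeros. Let $z_1$ be the first. The auxiliary function $D$ in the next proof is of the kind used by Yudin \cite{Yud}.

\begin{lemma}\label{lem-slip}
Let $P>0$ and suppose that $m=z_1P>1$. Let $\zeta$ be the $P$-periodic function with
$$
\zeta(y)=-\operatorname{sgn}(\sin\pi m)\cos(2\pi z_1y),\qquad |y|\le P/2.
$$
Then $\zeta*\beta\le0$ on $\R^d$, and
\begin{equation}\label{gain}
\frac1P\int_{-P/2}^{P/2}2\zeta(y)\cos^2\frac{\pi y}P\d y=\frac{|\sin\pi m|}{\pi m(m^2-1)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=2\pi z_1$, and let $\varphi(|y|)$ be the average of $\cos\mu y_1$ over the sphere of radius $|y|$. Then $\Delta\varphi=-\mu^2\varphi$, and the mean of $\varphi$ over $B(0,r)$ is $\widehat\beta(z_1r)$. The divergence theorem gives $\varphi'(r)=-\mu^2r\widehat\beta(z_1r)/d$. So $\varphi$ decreases strictly on $[0,1]$ and $\varphi'(1)=0$. Its mean over the unit ball is zero, so $\varphi(1)<0$. Consequently
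$$
D(y)=\Bigl(1-\frac{\varphi(|y|)}{\varphi(1)}\Bigr)\beta(y)
$$
is nonnegative, belongs to $C^1(\R^d)$, and satisfies $D+\mu^{-2}\Delta D=\beta$ in the sense of distributions.

On $\R$, the distribution $\zeta''+\mu^2\zeta$ consists of the masses $-2\mu|\sin\pi m|$ at the points of $P/2+P\Z$. Hence
$$
\zeta*\beta=\mu^{-2}(\zeta''+\mu^2\zeta)*D\le0.
$$
For \eqref{gain}, write $2\cos^2(\pi y/P)=1+\cos(2\pi y/P)$. The mean of this function times $\cos(2\pi my/P)$ over $[-P/2,P/2]$ is
$$
\frac{\sin\pi m}\pi\Bigl(\frac1m-\frac m{m^2-1}\Bigr)=-\frac{\sin\pi m}{\pi m(m^2-1)}.\qedhere
$$
\end{proof}

We shall turn densities into sets as follows. Let $\eta:\R\to[0,1]$ be even, continuous and periodic. Divide a symmetric period into $n$ equal intervals $I$, and place in each a concentric interval of length $\int_I\eta$. This gives symmetric sets with the same period and the same mean as $\eta$. As $n\to\infty$, their indicators converge weak-$*$ to $\eta$. Their averages over balls of any fixed radius converge uniformly, by equicontinuity and periodicity. We call these sets \emph{approximants} of $\eta$.

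\subsection{Proof of Theorem~\ref{thm-line}(i)}

Put
$$
\theta_i=\eps_i^{-1}-1,\qquad w=\sqrt{\theta_1/\theta_2},\qquad \vartheta=\sqrt{\theta_1\theta_2}.
$$
Since $\vartheta^2-1=(1-\eps_1-\eps_2)/(\eps_1\eps_2)$, the hypothesis gives $\vartheta-1\le c\alpha^{-2}\kappa^6$. Fix any $\eps_i'>\eps_i$. We show that $(\eps_1',\eps_2')$ is absorbing with weight $w$ if $c$ is small in terms of $d,\alpha,\kappa_0$.

Fix a zero $z>\max\{2z_1,2\kappa_0,4\kappa_0^2/z_1\}$ of $\widehat\beta$. The function $\eps_i+\alpha\cos2\pi y$ has average $\eps_i$ over every ball of radius $z$. It therefore has a $1$-periodic approximant $A_i$ that is $\eps_i'$-thin at all radii near $z$, and for which the first Fourier coefficient $a_i$ of $\one_{A_i}/\eps_i$ lies in $[\alpha/2,1]$. Choose such a radius $r\in[z,2z]$, common to $A_1$ and $A_2$, so that $\omega=r/\kappa$ satisfies $\omega^2\notin\Z$. Note that $\omega>2$.

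All indices below lie on the first coordinate axis. We make four rounds of closings.
\begin{enumerate}
\item[(1)] Close the column $0$ with $A_2$. Here $\lambda=\eps_2$.
\item[(2)] The rows $\pm1$ equal the constant $a_2$. Close them with $A_1/\omega$, which is $\eps_1'$-thin at radius $r/\omega=\kappa$. Here $\lambda=\eps_1$.
\item[(3)] The columns $\pm\omega$ equal $2a_1a_2\cos2\pi t$. Close them with $A_2/\omega^2$, which is $\eps_2'$-thin at radius $\kappa/\omega$. The new frequencies $n\omega^2\pm1$, $n\ne0$, are distinct and avoid the closed rows $0,\pm1$. So this closing is allowed, with $\lambda=\eps_2$.
\item[(4)] Let $x$ be one of the numbers $\omega^2\pm1$. Since $x\notin\Z$, the rows $\pm x$ have no entry in column $0$, and they equal $2a_1a_2^2\cos2\pi\omega s$. We close them with a set obtained from Lemma~\ref{lem-slip}.
\end{enumerate}

For the last round, use the variable $y=xs/\kappa$. The testing radius becomes $1$, and the cosine becomes $\cos(\pi y/P)$ with
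$$
P=\frac x{2r}\in\Bigl[\frac r{4\kappa^2},\frac r{\kappa^2}\Bigr].
$$
In particular $m=z_1P>1$. The values of $m$ for the two choices of $x$ differ by $z_1/r\le1/2$. We may therefore choose $x$ so that $|\sin\pi m|\ge z_1/r$. The right-hand side of \eqref{gain} is then at least a constant multiple of $\kappa^6$.

By Lemma~\ref{lem-slip}, $\eps_1+\alpha\zeta$ has an approximant $G$ that is $\eps_1'$-thin at radius $1$ and satisfies
$$
\lambda:=\frac1P\int_0^P2\one_G(y)\cos^2\frac{\pi y}P\d y\ge\eps_1+c_1\kappa^6,
\qquad c_1=c_1(d,\alpha,\kappa_0)>0.
$$
The set $G$ is symmetric and $P$-periodic. In the variable $s$, the product $\one_G\cos2\pi\omega s$ is thus even, and its frequencies are odd multiples of $\omega$. The closed columns are $0,\pm\omega$, so we may close the rows $\pm x$ with $G$ and this value of $\lambda$.

By \eqref{load}, the load changes by $(\vartheta-1)\norm u_*^2$ for each line in rounds (1) and (3), and by $w(\vartheta-1)\norm u_*^2$ for each line in round (2). In round (4) the change is
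$$
\bigl(w(\vartheta-1)-(\eps_1^{-1}-\lambda^{-1})\bigr)\norm u_*^2,
$$
and $\eps_1^{-1}-\lambda^{-1}\ge\lambda-\eps_1$ because $\lambda\le1$. In each round the lines have total squared norm at most $4$, and in round (4) it is $4a_1^2a_2^4$. Hence
$$
\Lambda\le1+C_\alpha c\,\kappa^6-4(\alpha/2)^6c_1\kappa^6<1
$$
for small $c$.

Lemma~\ref{lem-load} shows that $(\eps_1',\eps_2')$ is absorbing with weight $w$. By symmetry, $(\eps_2',\eps_1')$ is absorbing with weight $1/w$. Proposition~\ref{prop-exact} now shows that every pair strictly larger than $(\eps_1,\eps_2)$ in both coordinates is attained. To include $(\eps_1,\eps_2)$ itself, apply this to slightly smaller densities, with $\alpha/2$ in place of $\alpha$, and halve $c$.\qed

\section{The obstruction at large scales}\label{sec-large}

\begin{proposition}\label{prop-large}
There is $C^*=C^*(d)$ such that $(\eps,\eps)$ is attained at scale $\kappa\ge1$ whenever $C^*\kappa^{-d}\le\eps<1$.
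\end{proposition}

The proof uses a Besov-type atomic decomposition, in the manner of \cite{FJ}, and a way of moving many atoms to distinct lines at once.

\subsection{Row and column atoms}

Write $z=(t,s)\in\R^d\times\R^d$. Fix $a(z)=\chi(t)\psi(s)$ with $\chi,\widehat\psi\in C_c^\infty(B(0,1))$ and $\int a=1$. Let $\mathcal A$ consist of the functions $a*\mu$, where $\mu$ is supported in $[0,1]^{2d}$ and $\norm\mu_1\le1$. This is a bounded subset of the Schwartz space. A \emph{column atom of level $j\ge0$ and size $m>0$} is a function on $\T^{2d}$ of the form
$$
m\sum_{n\in\Z^{2d}}G(2^j(z-n)-k),\qquad G\in\mathcal A,\quad k\in\Z^{2d}.
$$
It has three properties, with constants depending only on $d$. It is bounded by $Cm$. Its frequencies in $s$ have modulus at most $2^j$. It vanishes unless $t$ lies in a periodic set having measure at most $C2^{-jd}$ in each unit ball. \emph{Row atoms} are defined by interchanging $t$ and $s$.

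\begin{lemma}\label{lem-atoms}
There is $n_0=n_0(d)$ such that each row atom of level $j$ and size $m$ is a uniformly convergent sum of column atoms of levels at least $j$, whose sizes, after $n_0$ of them are removed, add up to at most $m/4$. The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
Let $G$ be an element of $\mathcal A$ with $t,s$ interchanged. Choose $c_0>0$ with $|\widehat a|\ge1/2$ on $B(0,c_0)$. Take a smooth Littlewood--Paley decomposition $G=\sum_{l\ge0}G_l$, with $\widehat{G_l}$ supported in $B(0,c_02^l)$. Define $H_l$ by $\widehat{H_l}=\widehat{G_l}/\widehat a(2^{-l}\cdot)$. With $M=2d+1$ we have, uniformly in $G$,
$$
|H_l(z)|\le C2^{-Ml}(1+|z|)^{-M},\qquad
G_l(z)=\int a(2^lz-y)H_l(2^{-l}y)\d y.
$$
Splitting the integral into unit cubes gives
$$
G(z)=\sum_{l\ge0}\sum_{k\in\Z^{2d}}m_{l,k}G_{l,k}(2^lz-k),\qquad
m_{l,k}=C2^{-Ml}(1+2^{-l}|k|)^{-M},
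$$
with $G_{l,k}\in\mathcal A$. The numbers $m_{l,k}$ are summable and do not depend on $G$. Remove finitely many so that the rest add up to at most $1/4$. Then dilate, translate and periodize.
\end{proof}

\subsection{Separating the atoms}

\begin{lemma}\label{lem-split}
Let $m_1,\dots,m_n>0$ have sum $S$. There are an integer $q$ and functions $Z_1,\dots,Z_n$ on $\T^2$, constant on the squares of a grid of side $1/q$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the functions $1-Z_i$ have mean zero and pairwise disjoint spectra;
\item $\norm{1-Z_i}_{L^2(\T^2)}^2\le2S/m_i$;
\item at most two of the $Z_i$ are nonzero on each square.
\end{enumerate}
\end{lemma}

\begin{proof}
For a large prime $q$, choose disjoint sets $S_i\subset\F_q$ with $|S_i|\ge qm_i/(2S)$. On the square indexed by $(u,v)\in\F_q^2$, put
$$
Z_i=\frac q{|S_i|}\#\{r\in S_i:r^2+ur+v=0\}
=\frac1{|S_i|}\sum_{r\in S_i}\sum_{l\in\F_q}\e^{2\pi il(r^2+ur+v)/q}.
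$$
The first formula gives (iii). In the second, the terms with $l=0$ add up to $1$. The others are characters of $\F_q^2$ with the distinct nonzero frequencies $(lr,l)$. Hence $\norm{1-Z_i}_2^2=(q-1)/|S_i|$, which gives (ii). As a step function on $\T^2$, the character with frequency $(lr,l)$ has spectrum in $(lr,l)+q\Z^2$. This gives (i).
\end{proof}

\subsection{Proof of Proposition~\ref{prop-large}}

We show that $(C\kappa^{-d},C\kappa^{-d})$ is absorbing with $p'=b'=0$, where $C=C(d)$. Proposition~\ref{prop-exact} with $w=1$ then applies.

\smallskip\noindent
\emph{Step 1: A tree of atoms.} We build a rooted tree in which each vertex $\nu$ has finitely many children $\nu i$ and carries a function $G_\nu$ on $\T^{2d}$. At the root, $G_\nu=1$. Fix $j_0$ with $2^{j_0}\ge\kappa$. The identity
$$
1=\sum_{k\in\Z^{2d}}(a*\one_{[0,1]^{2d}})(2^{j_0}z-k)
$$
writes $1$ as a finite sum of column atoms of level $j_0$. These are the children of the root. At any other vertex, $G_\nu$ is an atom of some size $m_\nu$, and Lemma~\ref{lem-atoms} gives
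$$
G_\nu=G_\nu^0+\sum_iG_{\nu i}+R_\nu,\qquad \sum_im_{\nu i}\le m_\nu/4.
$$
Here $G_\nu^0$ is a sum of at most $n_0$ atoms, the sum over $i$ is finite, and the remainder $R_\nu$ is as small as we wish. At the root put $G_\nu^0=R_\nu=0$. The atoms on the right are column atoms if the depth $|\nu|$ is even, and row atoms if it is odd. All have level at least $j_0$.

Give each vertex its own variable $\theta_\nu\in\T^2$, and let $Z_{\nu i}(\theta_\nu)$ be the functions of Lemma~\ref{lem-split} for the sizes $m_{\nu i}$. Put $L_\nu=1$ at the root, and
$$
L_{\nu i}=L_\nu(1-Z_{\nu i}),\qquad
D_\nu=L_\nu\Bigl(G_\nu^0+\sum_iZ_{\nu i}G_{\nu i}\Bigr).
$$
Then
\begin{equation}\label{telescope}
L_\nu G_\nu=D_\nu+\sum_iL_{\nu i}G_{\nu i}+L_\nu R_\nu.
\end{equation}
Norms in this step are $L^2$ norms on the product of the tori.

Every frequency of $L_\nu$ has nonzero components exactly at the strict ancestors of $\nu$. Its component at the parent of $\nu$ distinguishes $\nu$ from its siblings. In particular, the $L_\nu$ are orthogonal. For $|\nu|\ge1$, Lemma~\ref{lem-split}(ii) gives
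$$
\sum_i\norm{L_{\nu i}}^2m_{\nu i}^2\le2\norm{L_\nu}^2\Bigl(\sum_im_{\nu i}\Bigr)^2\le\frac18\norm{L_\nu}^2m_\nu^2.
$$
So $X_n=\sum_{|\nu|=n}L_\nu G_\nu$ satisfies $\norm{X_n}\le C_{d,\kappa}8^{-n/2}$.

Given $\tau\in(0,1)$, choose the remainders so that $\sum_\nu\norm{L_\nu R_\nu}<\tau/4$, and stop at a large depth $n$. Let $b$ be the sum of the $D_\nu$ over even depths below $n$, and $p$ the sum over odd depths below $n$. By \eqref{telescope}, the sum over depth $k$ is $X_k-X_{k+1}$ up to remainders. Therefore
$$
\norm{1-p-b}<\tau/2,\qquad \norm p+\norm b\le C_{d,\kappa}.
$$

\smallskip\noindent
\emph{Step 2: Passing to patterns.} Let $\mathbf t$ be the group of variables consisting of $t$ and the $\theta_\nu$ of even depth. Let $\mathbf s$ consist of $s$ and the $\theta_\nu$ of odd depth. Substitute
$$
\theta_\nu=\omega_\nu t_1\quad(|\nu|\text{ even}),\qquad
\theta_\nu=\omega_\nu s_1\quad(|\nu|\text{ odd}),
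$$
where $1$ and the coordinates of the vectors $\omega_\nu\in\R^2$ are linearly independent over $\mathbb Q$. Distinct characters become distinct exponentials $\e^{2\pi i(x\cdot t+\xi\cdot s)}$. We thus obtain an isometry from $L^2$ into the space of patterns, taking $1$ to $\delta_0$. Rows correspond to Fourier coefficients in $\mathbf t$, and columns to Fourier coefficients in $\mathbf s$.

Before choosing the $\omega_\nu$, discard all but finitely many columns of $b$ and rows of $p$, with total error less than $\tau/2$. Then take the $\omega_\nu$ so small that two conditions hold. First, each retained index is within distance $1$ of the corresponding frequency in $\Z^d$ of the variable $t$ or $s$. Second, each $\theta_\nu$ meets at most four squares of its grid as $t$ or $s$ ranges over any unit ball.

A column of $b$ is the restriction of a Riemann integrable function on a torus to the image of $\R^d$. By Weyl's equidistribution theorem, which is uniform in the starting point, it is almost periodic with the expected coefficients. The same holds for the rows of $p$.

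\smallskip\noindent
\emph{Step 3: Thinness.} For even $|\nu|$, the function $D_\nu$ depends on the auxiliary variables in $\mathbf s$ only through $L_\nu$. By the description of the frequencies of $L_\nu$, each column of $b$ comes from a single $D_\nu$. Likewise, each row of $p$ comes from a single $D_\nu$ of odd depth, and its index is nonzero.

Consider a column of $b$ with index $\xi$. On any unit ball in $t$, at most $n_0+8$ atoms contribute to it. An atom of level $j$ can contribute only if $|\xi|\le2^j+1$, and always $2^j\ge\kappa$. The support of the column therefore has measure at most $C\max\{\kappa,|\xi|\}^{-d}$ in each unit ball.

If $|\xi|\ge\kappa$, this shows that the support is $C\kappa^{-d}$-thin at radius $\kappa/|\xi|\le1$. If $|\xi|<\kappa$, the same follows by covering with unit balls. The rows of $p$ are treated in the same way. This verifies Definition~\ref{def-abs}.\qed

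\section{Positive bounds for arbitrary sets}\label{sec-positive}

\subsection{Weighted separation}

Fix $\kappa>0$ and $0<a\le1$. We say that $\mathrm S(\eps,\lambda)$ holds if there is $c\in(0,1)$ such that
\begin{equation}\label{sep}
\int_{|\xi|<a}|\widehat f|^2+\lambda\int_{a\le|\xi|\le1/a}|\widehat f|^2\le(\lambda-c)\norm f_2^2
\end{equation}
whenever $f$ vanishes outside a set that is $\eps$-thin at radius $\kappa$.

\begin{proposition}\label{prop-sep}
Let $0<\lambda<1$, and suppose that $\mathrm S(\eps_1',\lambda)$ and $\mathrm S(\eps_2',1-\lambda)$ hold with the same $a$. Let $\eps_i<\eps_i'$ and $R\ge0$. Then \eqref{UP} holds with one constant for all $E,F$ satisfying \eqref{wolff} for $|x|\ge R$, with densities $\eps_1,\eps_2$ respectively.
\end{proposition}

\begin{proof}
We use the short-time Fourier transform $V_gf(x,\cdot)=\mathcal F\bigl(f\,\overline{g(\cdot-x)}\bigr)$, which satisfies $|V_gf(x,\xi)|=|V_{\widehat g}\widehat f(\xi,-x)|$; see \cite{Gro}. For $1\le M\le\infty$ put
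$$
W(x)=\min\{1+|x|^2,M\},\qquad N_M(f)=\int W\bigl(|f|^2+|\widehat f|^2\bigr).
$$
Let $\phi(x)=\e^{-\pi|x|^2}$. Plancherel's theorem and the inequality $W(x+y)\le2(1+|y|^2)W(x)$ give, uniformly in $M$,
\begin{equation}\label{marginal}
\begin{aligned}
\iint(W(x)+W(\xi))|V_gf|^2&\le2N_\infty(g)N_M(f),\\
\iint(W(x)+W(\xi))|V_\phi f|^2&\ge c_dN_M(f).
\end{aligned}
\end{equation}

\smallskip\noindent
\emph{Step 1: A weighted estimate.} Let $E_n,F_n$ be pairs of sets as in the statement, and let $f_n$ be unit vectors with $\norm{\one_{E_n^c}f_n}_2+\norm{\one_{F_n^c}\widehat{f_n}}_2\to0$. We claim that there is $C_*$, independent of $M$ and of the sequences, such that
\begin{equation}\label{tight}
\limsup_{n\to\infty}N_M(f_n)\le C_*\qquad\text{for all }M<\infty.
\end{equation}

Let $\tau\in(0,1)$. Choose windows $g,h$ with $g$ and $\widehat h$ compactly supported and $N_\infty(g-\phi),N_\infty(h-\phi)\le\tau^2$. Put
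$$
\sigma(x,\xi)=(1-\lambda)\one_{\{|\xi|<a|x|\}}-\lambda\one_{\{|x|<a|\xi|\}}.
$$
There is $R_1$, independent of $n$, such that for $|x|\ge R_1$ the set $E_n\cap(x+\operatorname{supp}g)$ is $\eps_1'$-thin at radius $\kappa/|x|$. After dilation by $|x|$, inequality \eqref{sep} says that every $f\in L^2(E_n)$ satisfies
$$
\int(c+\sigma(x,\xi))|V_gf(x,\xi)|^2\d\xi\le0,\qquad |x|\ge R_1.
$$
Multiply by $W(x)$ and integrate. For $|x|<R_1$ use $W\le1+R_1^2$. Apply the result to $P_{E_n}f_n$, and the same argument on the Fourier side to $Q_{F_n}f_n$. For fixed $M$ we get
$$
\iint W(x)(c+\sigma)|V_gf_n|^2+\iint W(\xi)(c-\sigma)|V_hf_n|^2\le C_\tau+o(1),
$$
where $C_\tau$ does not depend on $M$.

By \eqref{marginal}, replacing $g$ and $h$ by $\phi$ changes the left side by at most $C_d\tau N_M(f_n)$. Since $W$ is radially nondecreasing and $a\le1$, we have $\sigma(x,\xi)(W(x)-W(\xi))\ge0$. Hence
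$$
(c\,c_d-C_d\tau)N_M(f_n)\le C_\tau+o(1).
$$
Fixing $\tau$ small proves \eqref{tight}.

\smallskip\noindent
\emph{Step 2: Compactness.} If the proposition fails, sequences as in Step 1 exist. By \eqref{tight}, the $L^2$ tails of $f_n$ and $\widehat{f_n}$ tend to zero uniformly in $n$. The sequence is therefore precompact in $L^2$ \cite{Peg}. Along a subsequence, $f_n\to f$ with $\norm f_2=1$, and $\one_{E_n}f_n\to f$ and $\one_{F_n}\widehat{f_n}\to\widehat f$ almost everywhere. By Fatou's lemma, $E=\{f\ne0\}$ and $F=\{\widehat f\ne0\}$ satisfy the same density conditions as $E_n$ and $F_n$.

\smallskip\noindent
\emph{Step 3: Uniqueness.} Let $\mathcal K=\operatorname{Ran}P_E\cap\operatorname{Ran}Q_F$. Applying \eqref{tight} to constant sequences and letting $M\to\infty$, we obtain $N_\infty(u)\le C_*\norm u_2^2$ for $u\in\mathcal K$. In particular $\widehat u\in H^1$. The gradient of an $H^1$ function vanishes almost everywhere on its zero set, so $x_iu\in\mathcal K$.

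Iteration gives $\norm{x_i^kf}_2\le C_*^{k/2}$ for all $i$ and $k$. Thus $f$ has compact support. By symmetry so does $\widehat f$, and hence $f=0$. This is a contradiction.
\end{proof}

\subsection{Concentration at a fixed radius}

The first estimate is the large sieve argument of Donoho and Logan \cite{DL}, included for completeness.

\begin{lemma}\label{lem-sieve}
If $f$ vanishes outside a set $E$ that is $\eps$-thin at radius $\kappa$, then
$$
\int_{|\xi|<1}|\widehat f|^2\le4\max\{1,6\kappa\}^d\,\eps\norm f_2^2.
$$
For $d=1$ the factor $4\max\{1,6\kappa\}$ can be replaced by $1+4\kappa$.
\end{lemma}

\begin{proof}
Let $k\in L^2$ be supported in $B(0,\kappa)$, with $|\widehat k|\ge1$ on $B(0,1)$. By Cauchy--Schwarz, $|k*f|^2\le\eps|B(0,\kappa)|\,(|k|^2*|f|^2)$. Hence
$$
\int_{|\xi|<1}|\widehat f|^2\le\norm{k*f}_2^2\le\eps|B(0,\kappa)|\norm k_2^2\norm f_2^2.
$$
In general, take $k=2\one_{B(0,r)}/|B(0,r)|$ with $r=\min\{\kappa,1/6\}$. For $d=1$, use Selberg's majorant \cite{Vaa}: there is $S\ge\one_{[-1,1]}$ with $\widehat S$ supported in $[-2\kappa,2\kappa]$ and $\int S=2+1/(2\kappa)$. By the Fej\'er--Riesz theorem for functions of exponential type, $S=|\widehat k|^2$ with $k$ supported in $[-\kappa,\kappa]$.
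\end{proof}

The second estimate matches the gain in Lemma~\ref{lem-slip}.

\begin{lemma}\label{lem-cubic}
For $d\ge1$ and $0<\alpha<1/2$ there are $\delta_1\in(0,1)$ and $C$ with the following property. If $0<\delta\le\delta_1$ and $f$ vanishes outside a set $E$ that is $\eps$-thin at radius $1$, then
\begin{equation}\label{cubic}
\int_{|\xi|<\delta}|\widehat f|^2+\frac1{1+\alpha}\int_{\delta\le|\xi|\le\delta_1}|\widehat f|^2\le\eps(1+C\delta^3)\norm f_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ have spectrum in $\{|\xi|<\delta\}$, and let $v$ have spectrum in $\{\delta\le|\xi|\le\delta_1\}$. It is enough to prove
\begin{equation}\label{dual}
\int_E|u+v|^2\le\eps(1+C\delta^3)\bigl(\norm u_2^2+(1+\alpha)\norm v_2^2\bigr).
\end{equation}
Indeed, take $\widehat u=\widehat f$ and $\widehat v=\widehat f/(1+\alpha)$ on these two sets. Then the left side of \eqref{cubic} equals both $\langle f,u+v\rangle$ and $\norm u_2^2+(1+\alpha)\norm v_2^2$, so Cauchy--Schwarz gives \eqref{cubic}. In proving \eqref{dual} we may assume that $u,v$ are real. Put $U=u+v$.

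\smallskip\noindent
\emph{Step 1: Deconvolution.} Fix a real even Schwartz function $k$ with $\widehat k\,\widehat\beta=1$ near the origin. For small $\delta_1$ we have $U^2=\beta*G$, where $G=k*U^2$. Since $0\le\one_E*\beta\le\eps$ and $\int G=\norm U_2^2$,
\begin{equation}\label{deconv}
\int_EU^2=\int(\one_E*\beta)G\le\eps\Bigl(\norm u_2^2+\norm v_2^2+\int G_-\Bigr).
\end{equation}
Write $D_zU=U(\cdot-z)-U$. As $\int k=1$,
$$
G=U^2+2U\int k(z)D_zU\d z+\int k(z)(D_zU)^2\d z
\ge\frac12U^2-C\int|k(z)|(D_zU)^2\d z.
$$
Now $U^2\ge\alpha U^2\ge\frac\alpha2u^2-\alpha v^2$. Also
$$
D_zU=-z\cdot\nabla u+(D_zu+z\cdot\nabla u)+D_zv,
$$
and the last two terms have $L^2$ norms at most $C|z|^2\delta^2\norm u_2$ and $C|z|\delta_1\norm v_2$. Therefore
\begin{equation}\label{negative}
\int G_-\le\int\Bigl(C|\nabla u|^2-\frac\alpha4u^2\Bigr)_++C\delta^4\norm u_2^2+\Bigl(\frac\alpha2+C\delta_1^2\Bigr)\norm v_2^2.
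\end{equation}
Choose $\delta_1$ so that the last coefficient is at most $\alpha$.

\smallskip\noindent
\emph{Step 2: The contribution near the zeros of $u$.} For a suitable $K=K(d,\alpha)$, the first integral on the right of \eqref{negative} is at most $C\sum_i\int_{S_i}(\partial_iu)^2$, where $S_i=\{|u|<K|\partial_iu|\}$. Consider the $W^{1,1}$ function
$$
\Psi=\max\Bigl\{-K(\partial_iu)^2,\ \min\bigl\{u\,\partial_iu,\ K(\partial_iu)^2\bigr\}\Bigr\}.
$$
Almost everywhere on $S_i$ we have $\partial_i\Psi=(\partial_iu)^2+u\,\partial_i^2u$, and $|u\,\partial_i^2u|\le K|\partial_iu\,\partial_i^2u|$ there. Almost everywhere off $S_i$ we have $|\partial_i\Psi|\le2K|\partial_iu\,\partial_i^2u|$. Since $\int\partial_i\Psi=0$,
$$
\int_{S_i}(\partial_iu)^2\le2K\norm{\partial_iu}_2\norm{\partial_i^2u}_2\le2K(2\pi\delta)^3\norm u_2^2.
$$
Together with \eqref{deconv} and \eqref{negative}, this proves \eqref{dual}.
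\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm-line}\textup{(ii)}]
Let $\delta_1$ be as in Lemma~\ref{lem-cubic}. If $C\ge\delta_1^{-6}$, the hypothesis forces $\kappa\le\delta_1$. Put $a=\kappa/\delta_1$. Rescaling from radius $\kappa$ to radius $1$ turns the frequencies $a$ and $1/a$ into $\delta=\kappa^2/\delta_1$ and $\delta_1$. So Lemma~\ref{lem-cubic} gives $\mathrm S(\eps,\lambda)$ whenever
$$
\eps+C'\kappa^6<\lambda\le1-\alpha,\qquad C'=C'(d,\alpha).
$$
Take $\lambda=\eps_1+(1-\eps_1-\eps_2)/2$. Then $\lambda$ and $1-\lambda$ lie in $[\alpha,1-\alpha]$, and they exceed $\eps_1$ and $\eps_2$, respectively, by at least $C\kappa^6/2$. If $C>2C'$, Proposition~\ref{prop-sep} applies with $\eps_i'$ slightly larger than $\eps_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
Take $a=1$ and $\lambda=1/2$. By Lemma~\ref{lem-sieve}, $\mathrm S(\eps,1/2)$ holds when $\eps(1+4\kappa)<1/2$. Proposition~\ref{prop-sep} gives the lower bounds. The remaining assertions follow from Proposition~\ref{prop-37}.
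\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-order}]
Lemma~\ref{lem-sieve} and Proposition~\ref{prop-sep}, with $a=1$ and $\lambda=1/2$, give
$$
\eps_c(d,\kappa)\ge\tfrac18\max\{1,6\kappa\}^{-d}\qquad(\kappa>0).
$$
For small $\kappa$, Theorem~\ref{thm-line}(ii) with $\alpha=1/4$ gives $\eps_c(d,\kappa)\ge(1-C\kappa^6)/2$. These two bounds imply the left inequality in \eqref{order}.

For the right inequality, choose $\kappa_0\ge1$ with $C^*\kappa_0^{-d}\le1/4$, and let $\eps=1/(2(1+c_d\,m(\kappa)))$ with $c_d$ small. If $\kappa\ge\kappa_0$, then $\eps\ge C^*\kappa^{-d}$, and Proposition~\ref{prop-large} applies. If $\kappa\le\kappa_0$, then $\eps\ge1/4$ and $2\eps\ge1-c\kappa^6$, and Theorem~\ref{thm-line}(i) applies. In both cases $(\eps,\eps)$ is attained at scale $\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} T.~Amit and A.~Olevskii, \emph{On the annihilation of thin sets}, arXiv:1711.04131.
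\bibitem{AB} W.~O.~Amrein and A.~M.~Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977), 258--267.
\bibitem{Ben} M.~Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. \textbf{106} (1985), 180--183.
\bibitem{DL} D.~L.~Donoho and B.~F.~Logan, \emph{Signal recovery and the large sieve}, SIAM J. Appl. Math. \textbf{52} (1992), 577--591.
\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{Decomposition of Besov spaces}, Indiana Univ. Math. J. \textbf{34} (1985), 777--799.
\bibitem{GJ} S.~Ghobber and P.~Jaming, \emph{The Logvinenko--Sereda theorem for the Fourier--Bessel transform}, Integral Transforms Spec. Funct. \textbf{24} (2013), 470--484.
\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.
\bibitem{HJ} V.~Havin and B.~J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, 1994.
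\bibitem{Kov} O.~Kovrizhkin, \emph{The uncertainty principle for certain densities}, arXiv:math/0212151.
\bibitem{KNS} A.~Kulikov, F.~Nazarov, and M.~Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.
\bibitem{LY} K.~Le~Balc'h and J.~Yu, \emph{Application of uncertainty principles for decaying densities to the observability of the Schr\"odinger equation}, arXiv:2602.18371.
\bibitem{NO} F.~Nazarov and A.~Olevskii, \emph{A function with support of finite measure and ``small'' spectrum}, arXiv:1701.09114.
\bibitem{Peg} R.~L.~Pego, \emph{Compactness in $L^2$ and the Fourier transform}, Proc. Amer. Math. Soc. \textbf{95} (1985), 252--254.
\bibitem{Sam} H.~J.~Samuelsen, \emph{Compactness of Fourier concentration operators}, arXiv:2503.13122.
\bibitem{SVW} C.~Shubin, R.~Vakilian, and T.~Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. \textbf{8} (1998), 932--964.
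\bibitem{Vaa} J.~D.~Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.
\bibitem{WW} M.~Wang and Y.~Wang, \emph{The Shubin--Vakilian--Wolff uncertainty principle at half density}, arXiv:2609.13958.
\bibitem{Yud} V.~A.~Yudin, \emph{Packings of balls in Euclidean space, and extremal problems for trigonometric polynomials}, Diskret. Mat. \textbf{1} (1989), 155--158.
\end{thebibliography}
\end{document}
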